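\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\pa}{\operatorname{path}}
\newcommand{\cy}{\operatorname{cyc}}
\newcommand{\per}{\operatorname{per}}

\title{Ramsey multiplicity for long paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity $M(H,n)$ is the least number of monochromatic copies of $H$ in a two-coloring of the edges of $K_n$. When $H$ is a path or an even cycle on $k$ vertices, we determine $M(H,n)$ up to a factor polynomial in $k$ for every $n\ge 10k$: it is the falling factorial $(n/2+k/4)_k$. For large $k$ and $10k\le n\le ck^{3/2}/\sqrt{\log k}$, we determine it up to a constant factor for even cycles and exactly for paths, showing that in every optimal coloring for paths one color consists of two disjoint cliques. The upper limit on $n$ is best possible up to the constant $c$.
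\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Ramsey multiplicity} $M(H,n)$ is the least number of monochromatic copies of $H$ that a red/blue coloring of the edges of $K_n$ can have. The first $n$ at which it is positive is the \emph{Ramsey number} $r(H)$. We study the path $P_k$ and the even cycle $C_k$ on $k$ vertices. Both have Ramsey number $3k/2+O(1)$, by theorems of Gerencs\'er and Gy\'arf\'as~\cite{GG}, Faudree and Schelp~\cite{FS}, and Rosta~\cite{Ros}.

Work on $M(H,n)$ has concentrated on the two ends of the range of $n$. When $H$ is fixed and $n\to\infty$, Erd\H{o}s~\cite{E} (for cliques) and Burr and Rosta~\cite{BR} (in general) predicted that a uniformly random coloring is asymptotically optimal. Thomason~\cite{T} refuted this for $K_4$, but it is true for paths and cycles (see~\cite{Sid}). At the other end, Harary and Prins~\cite{HP} asked for the threshold value $m(H)=M(H,r(H))$ for paths and cycles. Conlon, Fox, Sudakov, and Wei~\cite{CFSW,CFSW2} proved that it is at least $(ck)^k$, which determines it up to a factor exponential in $k$. They conjectured that it is attained, up to one edge, by a \emph{split coloring} $\chi(a,b)$, in which disjoint red cliques of orders $a$ and $b$ are joined entirely in blue. For odd cycles, Huang, Lu, Yang, and Chen~\cite{HLYC} confirmed this and also treated $n=r(C_k)+O(1)$. For paths and even cycles, Huang, Yang, and Chen~\cite{HYC} disproved it by perturbing split colorings.

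Much less is known between the two ends. For paths, the best lower bound we know of comes from a recent counting form of the Erd\H{o}s--S\'os theorem~\cite{Trees}. Applied to the denser color, it gives $M(P_k,n)\ge \frac n2(\frac{n-1}2)_{k-1}$ for $n\ge 2k$, where $(x)_j=x(x-1)\cdots(x-j+1)$. This falls short of the random coloring by a factor $e^{\Theta(k^2/n)}$ when $n=o(k^2)$. Our first theorem closes the gap up to a polynomial factor. Put
\[
L=L(n,k)=\Big(\frac n2+\frac k4\Big)_k\qquad\text{and}\qquad Q=Q(n,k)=2^{-k}(n)_k .
\]

\begin{theorem}\label{thm:all}
There is a constant $C$ such that, if $k$ is sufficiently large, $n\ge 10k$, and $H$ is a path or an even cycle on $k$ vertices, then
\[ k^{-C}L\le M(H,n)\le CL. \]
\end{theorem}

A random coloring has $2Q$ monochromatic copies of $P_k$ on average, and $\log (Q/L)$ is roughly $k^3/8n^2$. So when $n$ is linear in $k$, both the random coloring and the earlier lower bound are exponentially far from the truth. The upper bound in Theorem~\ref{thm:all} comes from the split coloring whose parts differ in size by $k/2$. For paths, we can show that split colorings are exactly optimal over a long range of $n$. Thus the structure proposed in~\cite{CFSW}, which fails at the Ramsey number, is correct once $n$ is larger by a constant factor.

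\begin{theorem}\label{thm:exact}
There is a constant $c>0$ such that the following holds if $k$ is sufficiently large and $10k\le n\le ck^{3/2}/\sqrt{\log k}$. Every coloring of $K_n$ with the fewest monochromatic copies of $P_k$ is a split coloring, and hence
\[
M(P_k,n)=\frac12\min_{a+b=n}\Big((a)_k+(b)_k+(a)_{\lceil k/2\rceil}(b)_{\lfloor k/2\rfloor}+(a)_{\lfloor k/2\rfloor}(b)_{\lceil k/2\rceil}\Big).
\]
If $k$ is even, then also $M(C_k,n)=\Theta(L/k)$.
\end{theorem}

For larger $n$, a third coloring beats both the split colorings and the random one.

\begin{theorem}\label{thm:leak}
If $10k\le n\le k^2$ and $\tau=k^2/n$, then $M(P_k,n)=O\big((\log(2\tau)/\tau)^{1/4}\,Q\big)$.
\end{theorem}

Together with the lower bound from~\cite{Trees}, this shows that for $n\ge10k$ the random coloring is optimal for paths up to a constant factor if and only if $n=\Omega(k^2)$. By~\eqref{eq:LQ} below, it also gives $kM(C_k,n)\le M(P_k,n)=o(L)$ whenever $2k^{3/2}/\sqrt{\log k}\le n=o(k^2)$. Both conclusions of Theorem~\ref{thm:exact} fail there, so its upper limit on $n$ is sharp up to the value of $c$.

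We have not optimized the constant $10$, but our argument does not reach the Ramsey number, and it gives no new bound on $m(H)$. We expect the same formula to govern the remaining window.

\begin{conjecture}
If $H$ is a path or an even cycle on $k$ vertices, then $M(H,n)=e^{o(k)}L$ for all $n\ge r(H)$.
\end{conjecture}

Throughout, $k$ is large, logarithms are natural, and implicit constants are absolute. In the proofs, paths and cycles are \emph{labeled}, that is, counted as sequences of vertices. We write $\pa_k(G)$ and $\cy_k(G)$ for the numbers of labeled copies of $P_k$ and $C_k$ in $G$. These are $2$ and $2k$ times the unlabeled counts.

\section{Proofs of Theorems \ref{thm:all}, \ref{thm:exact}, and \ref{thm:leak}}

We begin with two calculations, valid for $n\ge 9k$. Pair the $i$th and $(k-1-i)$th factors in each of $L$ and $Q$, and write $y_i=i-(k-1)/2$. This gives
\[
\Big(\frac LQ\Big)^2=\prod_{i=0}^{k-1}\Big(1-\frac{3y_i^2}{(n-(k-1)/2)^2-y_i^2}+O(1/n)\Big).
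\]
The denominators lie between $0.88n^2$ and $n^2$, and $\sum y_i^2=(k^3-k)/12$. Hence
\begin{equation}\label{eq:LQ}
\frac{k^3}{8n^2}-O(1)\le\log\frac QL\le \frac{k^3}{6n^2}+O(1).
\end{equation}

Next, let $h=\lfloor k/2\rfloor$ and $a_0=n/2+k/4$. The number of blue copies of $P_k$ in $\chi(a,n-a)$ is
\[
S(a)=\kappa\,(a)_h(n-a)_h,\qquad\text{where $\kappa=2$ for even $k$ and $\kappa=n-2h$ for odd $k$.}
\]
For even $k$, this is also the number of blue copies of $C_k$. On the real interval $[k,n-k]$, the function $\log S$ is concave and symmetric about $n/2$. Since $n-a_0=a_0-k/2$, we have $S(a_0)=\Theta(L)$, while $(a_0)_k=L$. Considering $a\le a_0$ and $a\ge a_0$ separately, we obtain
\begin{equation}\label{eq:split}
(a)_k+S(a)=\Omega(L)\qquad\text{for every integer $a$ with } n/2\le a\le n.
\end{equation}
Moreover, the split coloring with $a=\lceil a_0\rceil$ has $O(L)$ monochromatic copies of $P_k$, and therefore of $C_k$. This proves the upper bounds in Theorems~\ref{thm:all} and~\ref{thm:exact}.

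\subsection{Proof outline}

When $n/k$ is large, the competing colorings differ only by a factor $e^{o(k)}$, which is too small for the usual counting arguments based on the regularity lemma. Our substitute, Lemma~\ref{lem:count}, counts cycles of a given even length in a dense, highly connected graph with only a polynomial loss. If the denser color is highly connected after its vertices of small degree are removed, the lemma gives about $Q$ cycles. Otherwise there is an almost monochromatic cut, and we apply the lemma to both colors. This yields a stability lemma, from which Theorem~\ref{thm:all} follows quickly.

For Theorem~\ref{thm:exact}, we study colorings close to a split coloring. Blue edges inside the larger part destroy red paths and create blue ones. We show that moving vertices to the smaller part destroys as many red paths while creating fewer blue ones.

\subsection{The stability lemma}

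Given a partition $A\cup B$ of the vertices, call an edge \emph{wrong} if it is blue and lies inside a part, or is red and joins the two parts.

\begin{lemma}\label{lem:stab}
There is a constant $C$ such that the following hold for all large even $k$ and all $n\ge 9k$.
\begin{enumerate}
\item[(i)] Every coloring of $K_n$ has at least $n^{-C}L$ monochromatic copies of $C_k$.
\item[(ii)] Suppose that $k^3/n^2\ge C\log n$ and that a coloring has at most $n^2L$ monochromatic copies of $C_k$. Then, possibly after exchanging the colors, there is a partition $A\cup B$ with at most $Cn^2(\log n)/k$ wrong edges and with $\big||A|-a_0\big|\le Cn^2(\log n)/k^2$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:stab}. For odd $k$ we will apply it to $k+1$, using
\begin{equation}\label{eq:odd}
\cy_{k+1}(G)\le n\pa_k(G)\qquad\text{and}\qquad L(n,k+1)\ge L(n,k),
\end{equation}
where $G$ is either color class.

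\subsection{Proof of Theorem \ref{thm:all} assuming Lemma \ref{lem:stab}}

For $n\le k^2$, the lower bound follows from Lemma~\ref{lem:stab}(i), the inequality $\pa_k\ge\cy_k$, and~\eqref{eq:odd}. For $n\ge k^2$, we have $L=\Theta(2^{-k}(n)_k)$ by~\eqref{eq:LQ}. Averaging over vertex subsets shows that $M(H,n)/(n)_k$ is nondecreasing in $n$, so the bound at $n=k^2$ implies the bound for all larger $n$. \qed

\subsection{Proof of Theorem \ref{thm:exact} assuming Lemma \ref{lem:stab}}

We need an estimate for nearly complete graphs that remains useful when only one edge is missing.

\begin{lemma}\label{lem:dense}
Let $G$ have $m\ge 4k$ vertices and $f=o(m^2)$ non-edges. Let $G'$ be induced by the vertices lying in at most $m/4$ non-edges. Then $\pa_i(G')\ge (m)_i\,e^{-6fk/m^2}$ for all $i\le k$, and $\cy_k(G')\ge\frac15(m)_k\,e^{-6fk/m^2}$.
\end{lemma}

\begin{proof}
Suppose $G'$ has $m'=m-y$ vertices and $f'$ non-edges. Then $y\le 8f/m=o(m)$ and $f-f'\ge(1-o(1))ym/4$, so
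\[ (m')_i/(m)_i\ge e^{-(4/3+o(1))yk/m}\ge e^{-6(f-f')k/m^2}. \]
Write $N_i=\pa_i(G')$ and $N_0=1$. For $1\le i<k$, the number of $i$-vertex paths ending at a given vertex is at most $N_{i-1}\le N_i/(m'-i-m/4)$. Extend each path by an arbitrary new vertex and discard the extensions along non-edges. As $(m'-i)(m'-i-m/4)\ge(3/8-o(1))m^2$, we get
\[
N_{i+1}\ge (m'-i)N_i-\frac{2f'N_i}{m'-i-m/4}\ge (m'-i)N_i\,e^{-6f'/m^2}.
\]
This proves the first bound. The second follows because the ends of any $(k-1)$-vertex path in $G'$ have at least $m'-m/2-k\ge m/5$ common neighbors off the path.
\end{proof}

We treat paths and even cycles together. Fix an optimal coloring, so that it has $O(L)$ monochromatic copies of the graph in question. If $c$ is small, Lemma~\ref{lem:stab}(ii) gives a partition $A\cup B$ with $O(n^2(\log n)/k)$ wrong edges and $\big||A|-a_0\big|\le k/1000$. The implicit constants here and below do not depend on $c$.

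Let $X$ be the set of vertices in at least $n/100$ wrong edges, so $|X|=O(n(\log n)/k)=o(k)$. Put $A_0=A\setminus X$ and $B_0=B\setminus X$. A \emph{link} is a red path of length at most three from $A_0$ to $B_0$.

\begin{claim}
In the case of paths there is no link. In the case of cycles there are no two disjoint links.
\end{claim}

\begin{proof}
Suppose otherwise, and remove the vertices of the one or two links from $A_0$ and $B_0$, leaving sets $A_1$ and $B_1$ of sizes $a_1$ and $b_1$. The product $(a_1)_i(b_1)_{k-i}$ is largest at some $i=(k+a_1-b_1)/2+O(1)$, which lies between $0.7k$ and $0.8k$. By Vandermonde's identity, its maximum is at least $2^{-k}(a_1+b_1)_k\ge n^{-O(1)}Q$. Lemma~\ref{lem:dense} therefore gives $n^{-O(1)}Q$ pairs consisting of a red $P_i$ in $A_1$ and a red $P_{k-i}$ in $B_1$.

Any two vertices of $A_0$ have more than $2k$ common red neighbors in $A_1$, and likewise for $B_0$ and $B_1$. So we can shorten the two paths by $O(1)$ vertices and join them to the links through common neighbors, obtaining a red $P_k$ or $C_k$ respectively. Each copy arises from $n^{O(1)}$ pairs. By~\eqref{eq:LQ}, there are at least $n^{-O(1)}e^{k^3/8n^2}L$ red copies. This exceeds $nL$ when $c$ is small, a contradiction.
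\end{proof}

In the case of cycles, delete the vertices of one link, if there is one. This lowers $n$ by at most four and changes $L$ by a constant factor. We may thus assume that there is no link.

Now redefine $A$ to be $A_0$ together with the vertices of $X$ that have a red neighbor in $A_0$, and let $B$ be its complement. There are still $O(n^2(\log n)/k)$ wrong edges, and $a=|A|$ and $b=|B|$ satisfy
\begin{equation}\label{eq:ab}
0.49k\le a-b\le 0.51k,\qquad b\ge 4.7k.
\end{equation}
Let $Y\in\{A,B\}$ be the part containing more blue edges, and let $f$ be their number. Put $s=fk/a^2=O(\log n)$.

Suppose that $uv$ is red with $u\in A$ and $v\in B$. As there is no link, $v\in X$. By the definition of $A$, the vertex $v$ has no red neighbor in $A_0$, so $u\in X$. Nor does $v$ have a red neighbor in $B_0$, since this would give a link. Consequently,
\begin{equation}\label{eq:cross}
\text{all red edges between $A$ and $B$ lie inside $X$, and if there is one, then } f\ge|B_0|.
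\end{equation}
In particular, if $f=0$, then the coloring is split and we are done, using~\eqref{eq:split} for cycles. Assume that $f\ge1$.

\begin{claim}\label{cl:blue}
There are at least $e^{0.48s}S(a)$ blue copies of $P_k$. If $k$ is even, there are $\Omega(e^{0.48s}S(a))$ blue copies of $C_k$.
\end{claim}

\begin{proof}
Let $m_r$ be the number of blue matchings with $r$ edges in $Y$, and let $0\le r\le\log^2n$. Take one of the two alternating words of length $k-r$ in the letters $A$ and $B$, and double $r$ of its letters $Y$. Fill the doubled letters with the edges of a blue matching. For each first letter, there are at least
\[ \binom{\lfloor (k-r)/2\rfloor}{r}2^rr!\,m_r\ge (k-3r)^rm_r \]
ways to do this. Then fill the other positions with distinct unused vertices from the indicated parts.

Compared with the alternating word of length $k$ with the same first letter, our word has $j$ more letters $Y$, for some $0\le j\le r$. By~\eqref{eq:ab}, $(b-k/2-r-1)/(a-k/2+r+1)\ge0.89$. So the number of choices in the last step is at least $0.89^ra^{-2r}$ times the number of ways to fill that alternating word. Altogether we obtain at least $S(a)m_rz^r$ distinct sequences, where $z=0.8k/a^2$.

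For a graph $F$ on $Y$, let $\mu(F)$ be the total weight of its matchings, where a matching with $r$ edges has weight $z^r$. Those covering a given vertex have total weight at most $za\mu(F)$. Adding an edge to $F$ therefore multiplies $\mu(F)$ by at least $1+z(1-2za)\ge1+0.69z\ge e^{0.68z}$. Hence $\sum_r m_rz^r\ge e^{0.68zf}$. Since $m_r\le f^r/r!$ and $zf=O(\log n)$, the terms with $r>\log^2n$ sum to $o(zf)$, and so
\[ \sum_{r\le\log^2n}m_rz^r\ge e^{0.64zf}. \]

Some of our sequences may use a red edge between $A$ and $B$. By~\eqref{eq:cross}, both its ends must lie in $X$. Fix the word and the placement of the matching. At most $2r$ of the steps between $A$ and $B$ involve a matching vertex, and none involves two. So the proportion of sequences lost is
\[ O\big(k(|X|/n)^2+r|X|/n\big)=O\big((\log^3 n)/k\big). \]
If any is lost, then $zf=\Omega(k/n)=\Omega(k^{-1/2})$ by~\eqref{eq:cross}. In every case, a proportion of at least $e^{-0.04zf}$ survives, leaving at least $e^{0.6zf}S(a)=e^{0.48s}S(a)$ blue paths.

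If $k$ and $r$ are even, the ends of each sequence lie in different parts, and the same estimate shows that almost all the sequences are blue cycles. Since $m_{r+1}\le fm_r$, even values of $r$ contribute at least $e^{0.64zf}/(1+zf)=\Omega(e^{0.6zf})$ to the sum above.
\end{proof}

Apply Lemma~\ref{lem:dense} to the red graph on $A$. Together with Claim~\ref{cl:blue}, it shows that there are at least
\[ Z=e^{-6s}(a)_k+e^{0.48s}S(a) \]
monochromatic paths or, in the case of cycles, $\Omega(Z)$ monochromatic cycles.

We now find a split coloring with fewer than $Z$ monochromatic paths. Let $t=6f/a=o(k)$, let $t'\in\{\lfloor t\rfloor,\lceil t\rceil\}$ be random with mean $t$, and consider $\chi(a-t',b+t')$. For integers $x$ with $a-t\le x\le a$, it follows from~\eqref{eq:ab} that
\[
\frac{(x-1)_k}{(x)_k}\le1-\frac ka,\qquad
\frac{S(x-1)}{S(x)}=1+\frac{h(2x-n-1)}{x(n-x+1-h)}\le1+\frac{k}{16a}.
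\]
Since $s\ge k/n^2$ and $k^2/n\ge\sqrt k$, we also have
\[
(b+t')_k\le\Big(\frac{b+t'}{a}\Big)^h(a)_h(b)_{k-h}\le e^{-\Omega(k^2/n)}S(a)=o(s)S(a).
\]
For $u>-1$ we have $\mathbb E(1+u)^{t'}\le e^{tu}$. The expected number of monochromatic paths in $\chi(a-t',b+t')$ is therefore at most
\[ e^{-6s}(a)_k+\big(e^{3s/8}+o(s)\big)S(a)<Z. \]
For paths, this contradicts optimality, so $f=0$ and the coloring is split. For cycles, it shows with~\eqref{eq:split} that $Z=\Omega(L)$, as required. \qed

\subsection{Proof of Theorem \ref{thm:leak}}

If $\tau$ is bounded, the random coloring suffices. So let $\tau$ be large and put $s=\frac14\log(\tau/\log\tau)$. Start from $\chi(a,b)$ with $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, and recolor each blue edge red independently with probability $s/k$. A similar sparse recoloring is used at the threshold in~\cite{HYC}.

A word of length $k$ with $i$ letters $A$ and $k-i$ letters $B$ can be filled with distinct vertices in $g(i)=(a)_i(b)_{k-i}$ ways. From $g(h)=\Theta(Q)$ and $g(i+1)/g(i)=(a-i)/(b-k+i+1)$, we get $g(i)=O(Qe^{-(i-k/2)^2/n})$. In particular, the expected number of blue paths is $O(Qe^{-s})$.

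For $0<i<k$, counting runs shows that the number of words with $i$ letters $A$ and exactly $j+1$ changes of letter is at most
\[ \frac{2(k/2)^j}{\lfloor j/2\rfloor!\,\lceil j/2\rceil!}=O\Big(\frac{k^j}{j!\sqrt{j+1}}\Big). \]
Each corresponding sequence is a red path with probability $(s/k)^{j+1}$. Also $\sum_j s^j/(j!\sqrt{j+1})\le e^s/\sqrt s$ by the Cauchy--Schwarz inequality. Summing over $i$, and including the two constant words, the expected number of monochromatic paths is
\[
O(Q)\big(e^{-s}+e^s\sqrt{s/\tau}+e^{-\tau/4}\big)=O\big((\log\tau/\tau)^{1/4}Q\big),
\]
which proves the theorem. \qed

\section{Proof of Lemma \ref{lem:stab}}\label{sec:stab}

In this section $k$ is even.

\subsection{Preparation}

Let $\psi(p)=p\log p-(1-p)\log(1-p)$. Since $\psi'(p)=2+\log(p(1-p))$, this function is convex on $[0,1/2]$. For a graph $G$, define
\[
p_v=\frac{k\,d(v)}{2e(G)}\qquad\text{and}\qquad \Phi(G)=k\log\frac{2e(G)}{k}-k+\sum_{v\in V(G)}\psi(p_v).
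\]
An entropy expression of this form appears in~\cite{HLYC}, where it is combined with regularity to count odd cycles on an exponential scale. We need the following much more precise statement.

\begin{lemma}\label{lem:count}
There is a constant $K$ such that, if $k\ge K$ is even and $G$ is a $K$-connected graph on $N$ vertices with minimum degree at least $k+N/100$, then $\cy_k(G)\ge N^{-O(1)}e^{\Phi(G)}$.
\end{lemma}

We will count unions of cycles using permanents and then merge the cycles. This is a familiar strategy for Hamilton cycles; see Ferber, Krivelevich, and Sudakov~\cite{FKS}, and Barvinok~\cite{Bar}, who also controls the number of cycles by switchings. We use the following inequality of Gurvits~\cite{Gur} (see also~\cite{GS}), which rests on work of Schrijver~\cite{Sch}.

\begin{lemma}[Gurvits]\label{lem:per}
Let $(a_{ij})$ be a nonnegative $m\times m$ matrix and $(b_{ij})$ a doubly stochastic matrix that vanishes wherever $(a_{ij})$ does. Then
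\[
\per(a_{ij})\ge\prod_{b_{ij}>0}(a_{ij}/b_{ij})^{b_{ij}}(1-b_{ij})^{1-b_{ij}}\ge e^{-m}\prod_{b_{ij}>0}(a_{ij}/b_{ij})^{b_{ij}}.
\]
\end{lemma}

A \emph{system} in $G$ is a permutation $\pi$ of a set of $k$ vertices such that each of these vertices $v$ is adjacent to $\pi(v)$. Cycles of length two are allowed. Put $\eta=1/200$ and $c_0=4\eta^{-4}$. In the next two lemmas, $G$ has $N$ vertices, $N$ is large, and the minimum degree is at least $k+\eta N$. It follows that $\eta/N\le p_v\le1/(1+\eta)$ for all $v$.

\begin{lemma}\label{lem:systems}
The graph $G$ has at least $N^{-O(1)}e^{\Phi(G)}$ systems.
\end{lemma}

\begin{proof}
Let $j=k/2$, and set $w_v=\sqrt{p_v/(1-p_v)}$ and $g_v(p)=p\log w_v-(1-p)\log(1-p)$. Give each matching the product of the numbers $w_v$ over its vertices as its weight. Let $\omega(G)$ be the total weight of the matchings with $j$ edges.

Choose a uniformly random bipartition $U_1\cup U_2$ of $V(G)$, and let $G'$ consist of the edges across it. Put $p'_v=jd_{G'}(v)/e(G')$ and $\theta_{uv}=g_u'(p_u)+g_v'(p_v)=O(\log N)$. The edges of $G$ belong to $G'$ pairwise independently, and those at one vertex do so independently. By the inequalities of Chebyshev and Chernoff, with probability at least $1/2$,
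\[
e(G')=\tfrac12e(G)+O(N),\qquad \sum_{uv\in E(G')}\theta_{uv}=\tfrac12\sum_{uv\in E(G)}\theta_{uv}+O(N\log N),
\]
and $d_{G'}(v)=d(v)/2+O(\sqrt{N\log N})$ for every $v$. Fix such a bipartition. Then $p_v'-p_v=O(\sqrt{(\log N)/N})$. The sum $\sum_v g_v'(p_v)(p'_v-p_v)$ is $j$ times the difference between the averages of $\theta$ over $E(G')$ and $E(G)$, so it is $O(\log N)$. As $g_v''$ is bounded in the relevant range, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\sum_v g_v(p'_v)=\sum_v g_v(p_v)+O(\log N).
\end{equation}

Let $n_i=|U_i|-j=\sum_{v\in U_i}(1-p'_v)$. Form a square matrix of order $N-j$ whose rows are $U_1$ and $n_2$ dummies, and whose columns are $U_2$ and $n_1$ dummies. Its entry is $w_uw_v$ at an edge $uv$ of $G'$, is $1$ between a vertex and a dummy, and is $0$ elsewhere. Its permanent is $n_1!\,n_2!\,\omega(G')$. We get a doubly stochastic matrix by placing $j/e(G')$ at each edge and $(1-p'_v)/n_i$ between $v\in U_i$ and each dummy. Lemma~\ref{lem:per} and Stirling's formula now give
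\[
\log\omega(G')\ge j\log\frac{e(G')}j-j+\sum_vg_v(p'_v)-O(\log N).
\]
Each matching with $j$ edges lies in $G'$ with probability $2^{-j}$, so $\omega(G)=2^j\,\mathbb E\,\omega(G')$. With~\eqref{eq:taylor}, this yields
\begin{equation}\label{eq:omega}
\log\omega(G)\ge j\log\frac{e(G)}j-j+\sum_vg_v(p_v)-O(\log N).
\end{equation}

Let $\operatorname{pm}(T)$ be the number of perfect matchings of $G[T]$. As in~\cite{AF}, ordered pairs of perfect matchings of a $k$-set map injectively to systems: take their union, and orient each cycle so that it leaves its least vertex along the first matching. By the Cauchy--Schwarz inequality, the number of systems is therefore at least
\[
\sum_{|T|=k}\operatorname{pm}(T)^2\ge\frac{\omega(G)^2}{\prod_v(1+w_v^2)}=\omega(G)^2\prod_v(1-p_v).
\]
Since $2g_v(p_v)+\log(1-p_v)=\psi(p_v)$, the lemma follows from~\eqref{eq:omega}.
\end{proof}

\begin{lemma}\label{lem:merge}
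The proportion of systems in $G$ having at most $c_0$ cycles is at least $N^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $F_c$ be the number of systems with $c$ cycles, and consider one such system $\pi$ with $c>c_0$. For a vertex $v$ of $\pi$, let $R_v$ be the set of pairs $(y,z)$ of vertices outside $\pi$ with $y$ adjacent to $\pi^{-1}(v)$ and $z$ adjacent to $\pi(v)$. Then $|R_v|\ge\eta^2N^2$.

Choose $v_1$ and $v_2$ on different cycles, of lengths $\ell_1$ and $\ell_2$, and choose $(y,z)\in R_{v_1}\cap R_{v_2}$ with $y\ne z$. Delete $v_1$ and $v_2$ and replace their cycles by
\[
z,\ \pi(v_1),\dots,\pi^{-1}(v_1),\ y,\ \pi^{-1}(v_2),\dots,\pi(v_2),
\]
in which the second cycle is traversed backwards. The result is a system with $c-1$ cycles. Give this operation weight $1/(\ell_1\ell_2)$.

Let $f_i\colon V(G)^2\to[0,1]$ be the average of the indicator functions of the sets $R_v$ over the $i$th cycle. By the Cauchy--Schwarz inequality, the operations starting from $\pi$ have total weight
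\[
\sum_{y\ne z}\sum_{i\ne i'}f_i(y,z)f_{i'}(y,z)\ge\eta^4c^2N^2-cN^2-c^2N\ge\tfrac12\eta^4c^2N^2.
\]
Conversely, an operation is determined by its result together with $y$, $\ell_1$, $v_1$, and $v_2$. For a given result, those with $y$ on a given cycle of length $\ell$ have total weight at most
\[ N^2\ell\sum_{\ell_1=1}^{\ell-1}\frac1{\ell_1(\ell-\ell_1)}\le4N^2\log N. \]
Double counting gives $F_c\le 8\eta^{-4}(\log N)F_{c-1}/c$. Therefore $\sum_{c\ge c_0}F_c\le N^{8\eta^{-4}}F_{c_0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We first reserve a bounded set $X$ with which to join the remaining cycles. The constants $t$, $m$, and $\ell$ below do not depend on $K$, which is chosen last. Note that $N>k\ge K$.

Let $t=2c_0+6$ and choose $m$ with $(1-\eta^t)^m\le\eta/2$. Pick $m$ disjoint sets of $t$ vertices at random and call them \emph{ports}. A port \emph{serves} a vertex if that vertex is adjacent to the whole port. Each vertex is unserved with probability at most $(1-\eta^t)^m$, so we may fix ports serving all but $\eta N/2$ vertices.

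Join every two vertices in the union of the ports by a \emph{connector}, a path of length at most $300$, so that the interiors of the connectors avoid the ports and each other. This can be done greedily: after fewer than $K$ vertices are deleted, $G$ is still connected and has minimum degree at least $N/100$, so its diameter is at most $300$. Let $X$ be the set of vertices on the connectors, so that $|X|\le300(mt)^2$.

The graph $G-X$ has minimum degree at least $k+\eta N$. Deleting $X$ changes $\log e(G)$ and each remaining $p_v$ by $O(1/N)$, so $\Phi(G-X)=\Phi(G)+O(\log N)$. By Lemmas~\ref{lem:systems} and~\ref{lem:merge}, $G-X$ has at least $N^{-O(1)}e^{\Phi(G)}$ systems with at most $c_0$ cycles. It suffices to turn each of them into a $C_k$ by changing $O(1)$ edges, since each $C_k$ then arises $N^{O(1)}$ times.

Fix such a system, and call a vertex \emph{free} if it lies neither in the system nor in $X$. Every vertex has at least $\eta N$ free neighbors. So we can label each vertex of the system with a port that serves at least $\eta N/2m$ of its free neighbors. Open the cycles into paths, and discard a total of $\ell=400(mt)^2$ vertices from their ends. Cut each remaining path into \emph{pieces} as follows: go from its first vertex to the last vertex with the same label at even distance, cut off this subpath, and repeat. Every piece has even length, possibly zero, and its ends have the same label. Each path yields at most two pieces with a given label, so each port labels at most $2c_0$ pieces.

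Let $D_1,\dots,D_r$ be the ports that label pieces. Any distinct $d,d'\in D_i$ can be joined by a path $d\,y\,P\,y'\,d'$, where $P$ is any given piece labeled $D_i$ and $y,y'$ are free. They can also be joined by a path $d\,y\,d'$ with $y$ free. We call these paths \emph{bridges}, and those of the second kind \emph{plain}. All bridges have even length, and there are $\Omega(N)$ choices for each of their free vertices.

We handle parity with a pigeonhole argument from~\cite{CFSW}. For each $i<r$, take three connectors from $D_i$ to $D_{i+1}$, with all these connectors disjoint, and keep two whose lengths have the same parity. Travel from $D_1$ to $D_r$ along one connector from each pair and return along the others, moving within each port by a chain of bridges. (If $r=1$, use one closed chain.) Since $t=2c_0+6$, we can do this so as to obtain a cycle containing all the pieces and at least one plain bridge. Its length is even. It has at most $|X|+2mt\le\ell$ vertices outside the pieces, so its length lies between $k-\ell$ and $k$.

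Finally, consider a plain bridge $d\,y\,d'$, and take a set $Y$ of $\lceil\eta N/4m\rceil$ unused free vertices served by its port. There are $\Omega(N^2)$ edges between $Y$ and the other unused free vertices. They contain a bipartite subgraph of minimum degree greater than $\ell$, and hence a path of any even length up to $\ell$ with both ends in $Y$. Replacing $y$ by a suitable such path gives a cycle of length exactly $k$.
\end{proof}

If $G$ also has average degree at least $2k$, then every $p_v$ is at most $1/2$. In that case, Jensen's inequality and Stirling's formula give
\begin{equation}\label{eq:jensen}
e^{\Phi(G)}=\Omega(\Psi(G)),\qquad\text{where}\quad\Psi(G)=\Big(\frac{2e(G)}{N^2}\Big)^k(N)_k.
\end{equation}

\subsection{Proof of Lemma \ref{lem:stab}}

Fix a coloring, and suppose that at least half of the edges are red. Call the coloring \emph{rich} if it has at least $n^{-O(1)}e^{\Omega(k^3/n^2)}L$ monochromatic copies of $C_k$. If $C$ is large, a rich coloring satisfies (i) and does not satisfy the hypothesis of (ii). So we may stop whenever we find that the coloring is rich.

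Repeatedly delete from the red graph a vertex whose current degree is below $n/8$, and let $W$ be the set of deleted vertices. The average degree never falls below $(n-1)/2$, so the current number $N$ of vertices is always at least $n/2$. One deletion changes $\frac1k\log\Psi$ by at least
\[ -\frac{0.51}N+\frac2N-\frac1{N-k}>0. \]
Hence the remaining graph $G$ has $\Psi(G)=\Omega(Q)$. Note that $n/8-O(1)\ge k+n/100$. If $G$ is $K$-connected, the coloring is rich by Lemma~\ref{lem:count}, \eqref{eq:jensen}, and~\eqref{eq:LQ}.

Otherwise, as long as some component is not $K$-connected, delete from it a separating set of fewer than $K$ vertices. Each step increases the number of components. During the first eight steps, all components have at least $n/8-8K>n/9$ vertices, so there are at most seven steps. Let $A$ be the vertex set of a final component with the largest average degree, let $B_1$ be the union of the others, and let $B=B_1\cup W$. With $a=|A|$ and $b=|B|$, we have
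\[ a\ge n/2-O(1),\qquad |B_1|\ge n/8-O(1),\qquad a+b=n-O(1). \]

Let $H$ be the blue graph on $A\cup B$, and let $f$ be its number of edges inside $A$. All edges between $A$ and $B_1$ are blue, and each vertex of $W$ has at least $a+|B_1|-n/8$ blue neighbors in $A\cup B_1$. Therefore every vertex of $B$ has degree at least $a-O(1)$ in $H$, and
\begin{equation}\label{eq:eH}
n^2/4\ge e(H)\ge ab+f+|W|\big(|B_1|-n/8\big).
\end{equation}
Both $G[A]$ and $H$ are $K$-connected with minimum degree at least $n/8-O(1)$, so Lemma~\ref{lem:count} applies to them.

By~\eqref{eq:eH}, the average degree $d$ of $G[A]$ is at least $(n^2/2-b^2)/(n-b)-O(1)$. If $b\le0.45n$, then $d\ge0.54n$, as $b\ge0.12n$. Since $a_0\le0.53n$, this gives $\Psi(G[A])\ge(d)_k\ge e^{\Omega(k)}L$, and the coloring is rich. So assume that $b>0.45n$, and hence $a<0.55n$. Then $|B_1|\ge n/4$, for otherwise the number of red edges would be at most
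\[ \tfrac12(0.55n)^2+\tfrac12(n/4)^2+(n/2)(n/8)+O(n)=0.245n^2+O(n). \]
Write $e(H)=(1+u)ab$. From~\eqref{eq:eH} we obtain
\begin{equation}\label{eq:u}
f+|W|n/8\le uab\qquad\text{and}\qquad 0\le u\le0.011.
\end{equation}

We now count in both colors. As $2e(G[A])/a^2\ge1-2u-O(1/n)$, Lemma~\ref{lem:count} and~\eqref{eq:jensen} give
\begin{equation}\label{eq:red}
\log\cy_k(G[A])\ge\log(a)_k-2.1uk-O(\log n).
\end{equation}
In $H$, all the numbers $p_v$ are at most $1/2$, and $\sum_{v\in B}p_v\ge k/2-uk/2-O(1)$. Bound $\psi$ from below by its tangent at $\alpha=k/2a$ on $A$ and by its tangent at $\beta=k/2b$ on $B$. This gives
\[
\sum_v\psi(p_v)\ge a\psi(\alpha)+b\psi(\beta)+\big(\psi'(\beta)-\psi'(\alpha)\big)\Big(\sum_{v\in B}p_v-\frac k2\Big).
\]
Here $-O(1/n)\le\psi'(\beta)-\psi'(\alpha)\le\log(11/9)<0.21$, so the last term is at least $-0.11uk-O(1)$. By Stirling's formula,
\[ k\log(2ab/k)-k+a\psi(\alpha)+b\psi(\beta)=\log S(a)+O(1). \]
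Since $\log(1+u)\ge0.99u$, Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:blue}
\log\cy_k(H)\ge\log S(a)+0.8uk-O(\log n).
\end{equation}

Let the total number of monochromatic copies of $C_k$ be $e^\lambda L$. Suppose first that $a\ge a_0$, and put $t=(a-a_0)k/n$. For $x\in[a_0,0.55n]$,
\[
\frac{d}{dx}\log(x)_k\ge\frac{1.8k}n,\qquad
\frac d{dx}\log S(x)=-\sum_{i=0}^{k/2-1}\frac{2x-n}{(x-i)(n-x-i)}\ge-\frac{0.3k}n.
\]
Adding~\eqref{eq:red} to three times~\eqref{eq:blue}, we get $4\lambda\ge0.9t+0.3uk-O(\log n)$.

Suppose instead that $a<a_0$. We have $S(n/2)\ge Q$, $S(a_0)=2L$, and $a\ge n/2-O(1)$. So the concavity of $\log S$ and~\eqref{eq:LQ} give $\log (S(a)/L)\ge(a_0-a)k^2/2n^2-O(1)$, which we substitute into~\eqref{eq:blue}. In both cases,
\[
\lambda\ge\Omega\big(uk+|a-a_0|k^2/n^2\big)-O(\log n).
\]

This proves (i). Under the hypothesis of (ii), it gives $u=O((\log n)/k)$ and $|a-a_0|=O(n^2(\log n)/k^2)$. By~\eqref{eq:u}, at most $|W|n/8\le uab$ edges between $A$ and $B$ are red. As $e(H)=(1+u)ab$, at most $2uab$ edges inside the parts are blue. Adding the $O(1)$ separating vertices to $B$ creates $O(n)$ further wrong edges, and (ii) follows. \qed

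\end{document}
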